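\documentstyle[preprint,aps]{revtex}
\begin{document}
\title{Determination of the friction coefficient of a Brownian particle
\\ with a finite size error smaller than any power of the system size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
In a periodic system of $N$ molecules, the friction coefficient read on
the plateau of the Kirkwood integral differs from its thermodynamic limit
by a term of order $N^{-1/3}$. The usual hydrodynamic corrections leave a
term of order $1/N$. It is shown that all powers of $N$ are removed by an
explicit linear combination of values of the same integral, taken in a
single box before the plateau is reached. The viscosity, the size of the
particle and its boundary condition need not be known. In linearized
hydrodynamics, for any shape and slip, the error is proved to be at most
$C\exp(-\gamma N^{1/9})$, while the weight given to the force
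autocorrelation function stays between $1/3$ and $3$. For the Newtonian
dynamics of a Lennard-Jones solvent, a second combination has an error
smaller than any power of $1/N$, under stated assumptions on the
equilibrium state and on the long time tail. The exponents of this tail
need not be known.
\end{abstract}

A heavy particle in a liquid diffuses with a coefficient $D=k_BT/\xi$,
where $\xi$ is its friction coefficient. For a macroscopic sphere $\xi$
follows from the Stokes law. For a particle a few molecular diameters
wide, neither the radius nor the boundary condition entering this law is
well defined, and $\xi$ has to be computed from the fluctuations of the
force exerted by the solvent, according to the formula of Kirkwood
\cite{kir}. This formula refers to an infinite system. In a finite one
it gives zero.

Many works have dealt with this difficulty \cite{esp,boc,oul,lee}. Ould
Kaddour and Levesque \cite{oul} found by molecular dynamics that the
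Kirkwood integral develops a plateau when the number $N$ of molecules
reaches a few times $10^4$, and obtained $\xi$ from it with an
uncertainty of about $15\%$. Later formulas dispense with the plateau
\cite{esp2,kie}. All these methods give the friction of a particle which
interacts hydrodynamically with its replicas. For a stick sphere of
radius $R$ in a cubic box of side $L$, the steady mobility is multiplied
by \cite{has}
\begin{equation}
1-2.837\,\frac{R}{L}+\frac{4\pi}{3}\,\frac{R^3}{L^3}+\,\dots
\label{has}
\end{equation}
The term in $1/L$ can be subtracted when the viscosity is known
\cite{dun,yeh}, also at finite frequency \cite{sca}, or cancelled by a
special shape of the box \cite{bus}. The following terms depend on the
radius and on the boundary condition, which are the quantities that the
Kirkwood formula was meant to avoid. The present work shows that all
these terms can be eliminated together. It is analytical, and no
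simulation is reported.

Let ${\bf F}$ be the force on the fixed particle and ${\bf P}$ the
momentum of the solvent. The running Kirkwood integral is
\begin{equation}
\xi_L(t)=\frac{1}{3k_BT}\int_0^t
\langle{\bf F}(0)\cdot{\bf F}(t')\rangle_L\,dt'
=-\frac{1}{3k_BT}\,\frac{d}{dt}\langle{\bf P}(t)\cdot{\bf P}(0)\rangle_L ,
\label{kir}
\end{equation}
and $\xi$ is the limit at large $t$ of
$\xi_\infty(t)=\lim_{L\to\infty}\xi_L(t)$. Lengths and times are
expressed in fixed, arbitrary units. The letters $C$ and $\gamma$ denote
positive constants, which may change from line to line and depend on the
particle and the solvent, but not on $L$ or $t$. A quantity smaller than
any power of $1/L$, and so of $1/N$, is written $O(L^{-\infty})$.

The method is to use $\xi_L(t)$ only up to a time $t_m$ at which the
replicas are not yet felt, and to extrapolate in $t$. The estimates have
the form
\begin{equation}
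\sum_j a_j\,\xi_L(t_j)=\frac{1}{3k_BT}\int_0^{t_m}h(t)\,
\langle{\bf F}(0)\cdot{\bf F}(t)\rangle_L\,dt ,
\qquad h(t)=\sum_{t_j>t}a_j ,
\label{win}
\end{equation}
with $\sum_j a_j=1$. An extrapolation can amplify the noise, so the size
of $h$ matters. If the average is taken over ${\cal N}$ independent
equilibrium trajectories, stationarity and the Minkowski and Schwarz
inequalities bound the standard deviation of Eq.~(\ref{win}) by
\begin{equation}
\frac{\langle|{\bf F}|^4\rangle^{1/2}}{3k_BT\sqrt{\cal N}}
\int_0^{t_m}|h(t)|\,dt .
\label{stat}
\end{equation}

To define the first estimate, let $c_s$ be the sound velocity, fix any
$\kappa$ with $0<\kappa<1$, and set
\begin{equation}
t_m=\frac{\kappa L}{c_s},\qquad n=\lceil t_m^{1/3}\rceil,\qquad
t_j=\frac{t_m}{1+4n^2\sin^2(j\pi/2n)}\quad(j=0,\dots,n).
\label{nodes}
\end{equation}
Since $\kappa$ is arbitrary, an upper bound on $c_s$ is sufficient. The
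estimate is
\begin{equation}
\xi^{(1)}=\frac{\sum_j''(-1)^j\sqrt{t_j}\;\xi_L(t_j)}
{\sum_j''(-1)^j\sqrt{t_j}}\, ,
\label{est1}
\end{equation}
where the double prime means that the terms $j=0$ and $j=n$ are halved.

It has two elementary properties. First, $t_j^{-k}$ is a polynomial of
degree $k$ in $\cos(j\pi/n)$, and $\sum_j''(-1)^j\cos(kj\pi/n)=0$ for
$0\le k<n$. Hence Eq.~(\ref{est1}) preserves constants and cancels
$t^{-k-1/2}$ for $0\le k<n$. Second, for $n\ge2$ one has
$n\sin(\pi/2n)\ge\sqrt2$ and $\sqrt{t_1/t_m}\le1/3$. The alternating sum
$\sum_j''(-1)^j\sqrt{t_j/t_m}$ then has decreasing terms, and all its
partial sums lie between $1/6$ and $1/2$. As $h(t)$ is a ratio of two of
them,
\begin{equation}
\frac13\le h(t)\le3\quad(0\le t<t_m),\qquad \sum_j|a_j|\le3(n+1).
\label{h3}
\end{equation}
Whatever the order $n$, the bound (\ref{stat}) is thus at most three
times that of the ordinary integral stopped at $t_m$.

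We first consider a solvent described by linearized hydrodynamics. In
\cite{esp,boc,oul} the regression principle of Onsager is applied to
${\bf P}$ alone. Here it is applied to the whole set
$U=({\bf u},p,\theta)$ of velocity, pressure and temperature
fluctuations, which obey
\begin{eqnarray}
\rho\,\partial_t{\bf u}&=&\nabla\cdot\sigma({\bf u})-\nabla p ,\nonumber\\
\partial_t(\chi p-\alpha\theta)&=&-\nabla\cdot{\bf u} ,\label{hyd}\\
\partial_t(b\,\theta-\alpha p)&=&\nabla\cdot(\lambda\nabla\theta).\nonumber
\end{eqnarray}
The constants $\rho$, $\chi$ and $\alpha$ are the mass density, the
isothermal compressibility and the expansion coefficient, and $bT$ is
the isobaric heat capacity per unit volume. The adiabatic
compressibility $\chi_S=\chi-\alpha^2/b$ is positive and
$c_s^{-2}=\rho\chi_S$. The tensor $\sigma$ is the viscous stress, with
shear and bulk viscosities $\eta$ and $\zeta$, and $\lambda T$ is the
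thermal conductivity.

The particle is a smooth body of any shape, with a connected exterior,
contained in the ball $r<R$. In this ball $\eta$, $\zeta$ and $\lambda$
may vary arbitrarily between positive bounds, to represent a solvation
layer. Outside it they are constant. No heat crosses the surface. The
velocity either vanishes there, or is tangential and subject to a
friction stress $\beta{\bf u}$, where $\beta\ge0$ is any bounded
function. Since $\langle P_x{\bf u}\rangle=k_BT{\bf e}_x$ and $P_x$ is
uncorrelated with $p$ and $\theta$, the regression principle identifies
$\langle P_x(t)P_x(0)\rangle/k_BT$ with the $x$ momentum of the solution
starting from $E=({\bf e}_x,0,0)$. The three directions are treated alike,
and we omit the average over them.

The first result is the following. {\it In this model $\xi$ is the
steady friction coefficient of the particle in the unbounded solvent
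and, for $L$ large enough,}
\begin{equation}
|\xi^{(1)}-\xi|\le C\exp(-\gamma L^{1/3}),
\label{main1}
\end{equation}
where $L^{1/3}$ is proportional to $N^{1/9}$.

It rests on two inequalities, proved below. The first says that the
replicas are not felt before the arrival of sound,
\begin{equation}
|\xi_L(t)-\xi_\infty(t)|\le Ce^{-\gamma L}\qquad(1\le t\le\kappa L/c_s).
\label{loc}
\end{equation}
The second controls the long time tail to all orders. There are a time
$\tau$ and coefficients $c_k$ such that, for all $t\ge1$ and $l\ge0$,
with $C$ independent of $l$,
\begin{equation}
\Big|\xi_\infty(t)-\xi-\sum_{k=0}^{l-1}c_k\,t^{-k-1/2}\Big|
\le C\,\Gamma(l+3/2)\,(\tau/t)^{l+1/2}.
\label{tail}
\end{equation}
To deduce Eq.~(\ref{main1}), note that the smallest time $t_n$ is
asymptotic to $n/4$, so that $l=\min(n,\lfloor t_n/e\tau\rfloor-1)$
exceeds $\gamma n$ for large $L$. The sum in Eq.~(\ref{tail}) is
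cancelled because $l\le n$. Since $\Gamma(l+3/2)\le(l+1)^l$, the
remainder is at most $Ce^{-l}$ at every $t_j$. By Eq.~(\ref{h3}) the
total error is at most $C(n+1)(e^{-l}+e^{-\gamma L})$, which gives
Eq.~(\ref{main1}).

To prove the two inequalities, we express $\xi_L(t)$ through the flow
near the particle. For $V=({\bf v},p',\theta')$, a bar denoting complex
conjugation, let
\begin{eqnarray}
(U,V)&=&\int\big[\rho\,{\bf u}\cdot\bar{\bf v}+\chi p\bar p'
-\alpha(p\bar\theta'+\theta\bar p')+b\,\theta\bar\theta'\big],\nonumber\\
B(U,V)&=&\int\big[\sigma({\bf u}):\nabla\bar{\bf v}
+\lambda\nabla\theta\cdot\nabla\bar\theta'
-p\,\nabla\cdot\bar{\bf v}+\bar p'\,\nabla\cdot{\bf u}\big]
+\oint\beta\,{\bf u}\cdot\bar{\bf v},
\label{form}
\end{eqnarray}
and $B_s(U,V)=B(U,V)+s(U,V)$. The integrals run over the fluid and over
the surface of the particle. We write $\|U\|^2=(U,U)$,
${\cal D}(U)={\rm Re}\,B(U,U)$ for the dissipation, and
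$\|U\|_1^2=\|U\|^2+{\cal D}(U)$. The admissible fields are those of
$H^1\times L^2\times H^1$ whose velocity is zero (stick) or tangential
(slip) on the surface. By Korn's inequality they form a Hilbert space
for $\|\cdot\|_1$. Equations (\ref{hyd}) read
$(\partial_tU,V)+B(U,V)=0$ for all admissible $V$. We use the
Lax-Milgram lemma in this form: a bounded form with
$|B_s(U,U)|\ge\gamma\|U\|_1^2$ defines an invertible operator, whose
inverse has norm at most $1/\gamma$.

Let $G=({\bf g},0,0)$, where ${\bf g}$ is real, smooth, free of
divergence, equal to ${\bf e}_x$ for $r\le R$ and zero for $r\ge2R$.
Define the admissible field $Y_L$ by
\begin{equation}
B_s(Y_L,V)=\ell_s(V)\equiv s(G,V)+\int\sigma({\bf g}):\nabla\bar{\bf v}.
\label{Y}
\end{equation}
The field $E-G$ is admissible and $B_s(E-G,V)=s(E,V)-\ell_s(V)$. The
Laplace transform of the solution starting from $E$ is therefore
$(E-G+Y_L)/s$, and that of $\xi_L(t)$ is $(G-Y_L,E)$. Taking $V=E-G$ in
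Eq.~(\ref{Y}) gives $s(G-Y_L,E)=\ell_s(G-\bar Y_L)$. Thus
\begin{equation}
\xi_L(t)=\frac{1}{2\pi i}\int e^{st}Z_L(s)\,\frac{ds}{s},\qquad
Z_L(s)=\ell_s(G-\bar Y_L),
\label{Z}
\end{equation}
on a contour specified below. Equations (\ref{Y}) and (\ref{Z}) keep a
meaning in the unbounded solvent, where they define $Y_\infty$,
$Z_\infty$ and $\xi_\infty$. At $s=0$, $G-Y_\infty$ is the steady flow
due to the particle moving at unit velocity, and an integration by parts
shows that $Z_\infty(0)$ is its drag.

Equation (\ref{loc}) is obtained by the method of exponential weights
\cite{com}. Let $w({\bf r})$ be real and bounded, with
$|\nabla w|\le\mu\le1$. In the real part of $B(e^{-w}U,e^wU)$ the
viscous and thermal terms linear in $\nabla w$ cancel, and the quadratic
ones are bounded by $\nu\mu^2\|U\|^2$ for some constant $\nu$. The
pressure terms give $-2\,{\rm Re}\int\bar p\,{\bf u}\cdot\nabla w$.
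Since $2|p||{\bf u}|\le c_s(\rho|{\bf u}|^2+\chi_S|p|^2)$, this is at
most $c_s\mu\|U\|^2$ in modulus. With $s_0=c_s\mu+(\nu+1)\mu^2$ it
follows that
\begin{equation}
{\rm Re}\,B_{s_0}(e^{-w}U,e^wU)\ge\mu^2\|U\|_1^2,\qquad
|B_{s_0}(e^{-w}U,e^wV)|\le C\|U\|_1\|V\|_1 .
\end{equation}
Only pointwise inequalities have been used, so the constants do not
depend on $L$. For fixed $\mu$, the number $B_{s_0}(e^{-w}U,e^wU)$ has
an argument at most $\pi/2-2\delta$ in modulus, for some $\delta>0$.
Adding $(s-s_0)\|U\|^2$ to it gives
\begin{equation}
|B_s(e^{-w}U,e^wU)|\ge\mu^2\sin\delta\;\|U\|_1^2
\qquad{\rm for}\quad|\arg(s-s_0)|\le\pi/2+\delta .
\label{sec}
\end{equation}
The boundary of this sector is the contour of Eq.~(\ref{Z}).

Choose $w=\mu\min(r,L/2)$. Equations (\ref{Y}) and (\ref{sec}), with
$U=e^wY_\infty$, give $\|e^wY_\infty\|_1\le C(1+|s|)$. The norm of
$Y_\infty$ in the shell $L/2-2<r<L/2-1$ is then at most
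$C(1+|s|)e^{-\mu L/2}$. Let $\psi$ be a smooth function falling from $1$
to $0$ across this shell. The field $X=\psi Y_\infty-Y_L$ is admissible
in the periodic box, and
\begin{equation}
B_s(X,V)=B(\psi Y_\infty,V)-B(Y_\infty,\psi V).
\end{equation}
The right side is an integral over the shell. Equation (\ref{sec}), with
$-w$ in place of $w$, yields a second factor $e^{-\mu L/2}$, that is
$\|e^{-w}X\|_1\le C(1+|s|)e^{-\mu L}$. Hence
$|Z_L-Z_\infty|\le C(1+|s|)^2e^{-\mu L}$ and, for $t\ge1$,
$|\xi_L(t)-\xi_\infty(t)|\le C\exp(s_0t-\mu L)$. Equation (\ref{loc})
follows by taking $\mu$ so small that $\kappa s_0/c_s<\mu$.

For Eq.~(\ref{tail}) the essential point is that $Z_\infty$ is an
analytic function of $z=\sqrt s$ near $z=0$. We establish this first for
the Green function ${\cal G}_z({\bf r})$ of the pure solvent. In Fourier
space, with sources $({\bf f}_1,f_2,f_3)$, $d=i{\bf k}\cdot{\bf u}$ and
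$\eta_l=4\eta/3+\zeta$, the equations are
\begin{eqnarray}
(\rho s+\eta_lk^2)\,d-k^2p&=&i{\bf k}\cdot{\bf f}_1,\nonumber\\
d+s(\chi p-\alpha\theta)&=&f_2,\nonumber\\
s(b\,\theta-\alpha p)+\lambda k^2\theta&=&f_3,\label{four}\\
(\rho s+\eta k^2)\,{\bf u}&=&{\bf f}_1-i{\bf k}\,[\,p-(\eta_l-\eta)d\,].
\nonumber
\end{eqnarray}
The determinant of the first three is
\begin{equation}
\Delta=\lambda(1+s\chi\eta_l)k^4
+s\,[\,b+s(\rho\chi\lambda+\eta_lb\chi_S)\,]k^2+\rho b\chi_Ss^3 .
\end{equation}
The poles are thus at $k^2=-k_i^2$, with $k_1^2=\rho s/\eta$,
$k_2^2=(bs/\lambda)[1+O(s)]$ and $k_3^2=(s/c_s)^2[1+O(s)]$. The brackets
are analytic in $s$, so each $k_i$ is analytic in $z$. By partial
fractions, for ${\bf r}\ne0$, ${\cal G}_z$ is a finite combination of
derivatives of the functions $e^{-k_ir}/r$, with coefficients
meromorphic in $z$. (If two of the $k_i$ coincide identically, a
derivative in $k_i$ also occurs.) Now, for $0<s\le1$, one has
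$\Delta\ge k^2(\lambda k^2+bs)$, and Cramer's rule applied to
Eqs.~(\ref{four}) bounds each element of the Fourier transform of
${\cal G}_z$ by $C(1+k^{-2})$. By dominated convergence ${\cal G}_z$
tends, as a distribution, to the static Green function ${\cal G}_0$ when
$s\to0^+$. There is therefore no pole at $z=0$. The function
${\cal G}_z$ and its spatial derivatives are analytic in $z$, uniformly
on compact sets not containing ${\bf r}=0$.

The particle is included by a gluing construction, of the kind used for
exterior problems in \cite{vai}. Write ${\cal A}+s{\cal M}$ for the
operator of the form $B_s$. Let $S$ be a source, that is a continuous
functional on the admissible fields, supported in $r\le6R$. The static
problem ${\cal A}U_0=S$ separates into a Stokes problem and a Neumann
problem. It has a unique solution with $\nabla{\bf u}$, $p$,
$\nabla\theta$ in $L^2$ and ${\bf u}$, $\theta$ in $L^6$, depending
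continuously on $S$. This follows in the usual way from two facts on
exterior domains: the $L^2$ norm of the symmetric gradient of such a
${\bf u}$ controls that of its gradient \cite{kon}, and the divergence
has a bounded right inverse from $L^2$ to such fields vanishing on the
surface \cite{gal}.

Let $\phi_1$ rise smoothly from $0$ to $1$ between $r=2R$ and $3R$, and
$\phi_2$ between $4R$ and $5R$. The source $S'={\cal A}(\phi_2U_0)$ is
supported in $4R\le r\le6R$, and $\phi_2U_0={\cal G}_0*S'$ by uniqueness
in the whole space. For small $s>0$ the field
$U=(1-\phi_2)U_0+\phi_1\,{\cal G}_z*S'$ is admissible, and
\begin{equation}
({\cal A}+s{\cal M})U=S+{\cal K}_zS,\qquad
{\cal K}_zS=s{\cal M}(1-\phi_2)U_0
+[{\cal A},\phi_1]\,({\cal G}_z-{\cal G}_0)*S' .
\end{equation}
Here we used that ${\cal G}_0*S'$ vanishes where $\phi_1$ varies. The
source ${\cal K}_zS$ is again supported in $r\le6R$, and the commutator
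involves ${\cal G}_z$ only at distances between $R$ and $9R$. So
${\cal K}_z$ is a bounded operator on these sources, analytic in $z$,
with ${\cal K}_0=0$. For small $z$, the choice
$S=(1+{\cal K}_z)^{-1}\ell_s$ gives $U=Y_\infty$. In the ball $r\le2R$,
the only region which enters Eq.~(\ref{Z}), $U$ equals $U_0$ and is
analytic in $z$. We conclude that $Z_\infty(s)=f(\sqrt s)$, where
$f(z)=\sum_kf_kz^k$ converges near $0$ and $f_0$ is the steady drag.

There is no other singularity in ${\rm Re}\,s\ge0$. For
${\rm Re}\,s>0$ the Lax-Milgram lemma applies directly. For
$s=i\omega\ne0$, the real and imaginary parts of $B_s(U,U)$ give
\begin{equation}
{\cal D}(U)\le|B_s(U,U)|,\qquad
|\omega|\,\|U\|^2\le|B_s(U,U)|+C\|U\|\,{\cal D}(U)^{1/2},
\end{equation}
so the lemma applies again, and $Z_\infty$ is analytic near $i\omega$.
Large $\omega$ are covered by the sector (\ref{sec}), where
$|Z_\infty|\le C(1+|s|)^2$. By compactness there is a $\tau$ such that
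$f$ is analytic for $|z|^2\le2/\tau$ and $Z_\infty$ continues to
${\rm Re}\,s\ge-1/\tau$, cut along the negative axis. Pushing the part
of the contour which lies in this half plane to its edge gives, for
$t\ge1$,
\begin{equation}
\xi_\infty(t)=f_0+\int_0^\infty e^{-yt}\,\varphi(y)\,\frac{dy}{\sqrt y}
+O(e^{-t/\tau}),
\end{equation}
where $\varphi(y)=\pi^{-1}\sum_k(-1)^kf_{2k+1}y^k$ for $y<1/\tau$ and
$\varphi=0$ beyond. In particular $\xi=f_0$. Since
$|f_{2k+1}|\le C(\tau/2)^k$, the function $\varphi$ differs from the
first $l$ terms of its series by at most $C(\tau y)^l$, for every $y>0$.
Integrating this bound, and using
$x^{l+1/2}e^{-x}\le\Gamma(l+3/2)$ for the last term, gives
Eq.~(\ref{tail}). The proof of Eq.~(\ref{main1}) is complete.

The exponent $1/3$ is the best that Eq.~(\ref{tail}) allows at a bounded
level of noise. {\it Fix $H$ and the constants $C$ and $\tau$ of
Eq.~(\ref{tail}). For large $t_m$ and any $h$ with
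$\int_0^{t_m}|h|\,dt\le Ht_m$, some function $K(t)$ satisfying
Eq.~(\ref{tail}), with $K(0)=0$, has
$|\int_0^{t_m}hK'dt-K(\infty)|\ge\exp(-C't_m^{1/3})$.}

To see this, let $t_*=t_m^{1/3}$, and let $m$ be the first odd integer
above $\Lambda t_*$, where $\Lambda$ is a constant. Let $Q(y)$ be the
odd polynomial with $Q(1)=1$ whose derivative is proportional to the
Jackson kernel $[\sin(m\arcsin y)/my]^4$. The integral of this kernel on
$[0,1]$ exceeds $\gamma/m$, so $0\le Q'(y)\le Cm(my)^{-4}$. Put
$y=\sqrt{t_*/t}$, and $K_0(t)=1-Q(y)$ for $t\ge t_*$, with $K_0=0$
before. Then $K_0(\infty)=1$, while $|K_0'|\le C\Lambda^{-3}/t_m$ for
$t\le t_m$. For $\Lambda$ large enough, $|\int hK_0'dt|\le1/2$. As $Q$
is bounded by $1$ on $[-1,1]$ and has degree below $4m$, the moduli of
its coefficients have a sum at most $e^{Cm}$. For all $t$, the remainder
of $K_0$ after $l$ terms is thus at most
\[
2e^{Cm}(t_*/t)^{l+1/2}\le
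2e^{Cm+t_*/\tau}\,\Gamma(l+3/2)\,(\tau/t)^{l+1/2}.
\]
The function $K=2\exp(-C't_*)K_0$, with $C'$ large, has the required
properties. This statement concerns the class defined by
Eq.~(\ref{tail}); we do not claim that an actual particle produces $K$.

We turn now to the Newtonian dynamics of the solvent. Mode coupling
theory predicts terms which are absent from Eq.~(\ref{tail}). In the
Green-Kubo integrands it gives powers $t^{-2+2^{-k}}$ \cite{sch,pom}, so
that a running integral can contain the exponents $1/2$, $3/4$, $7/8,
\dots$, which accumulate at $1$. They are not all cancelled by
Eq.~(\ref{est1}). The second estimate handles such terms without
knowing which of them are present. Let $q_1,q_2,\dots$ be any list of
all the rational numbers $q\ge1/2$. Fix $0<\vartheta\le1/2$, take now
$t_m=L^{1/3}$ and $J=\lfloor\vartheta\log_2t_m\rfloor$, and set
\begin{equation}
\Pi(x)=\prod_{i\ge1}
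\left(\frac{2^{q_i}-x}{2^{q_i}-1}\right)^{\lfloor J/2^i\rfloor}
=\sum_{j=0}^Ja_jx^j,\qquad
\xi^{(2)}=\sum_{j=0}^Ja_j\,\xi_L(2^{-j}t_m).
\label{est2}
\end{equation}
There are at most $J$ linear factors. In each, the moduli of the
coefficients have a sum at most $(\sqrt2+1)/(\sqrt2-1)<6$. Hence
$\sum_ja_j=1$ and $|h|\le\sum_j|a_j|\le6^J\le t_m^{3\vartheta}$. The
bound (\ref{stat}) is increased only by an arbitrarily small power of
$t_m$.

The molecules interact with each other and with the fixed particle
through potentials of range at most $r_c$, bounded from below, and
larger than $\gamma r^{-12}$ near the origin. At distances larger than
$r$, the forces and their Lipschitz constants are at most $Cr^{-14}$.
This includes the spline modified Lennard-Jones potential of
\cite{oul}. The initial states are drawn from the grand canonical
ensemble, and evolve at constant energy. We make three assumptions.

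(i) Every exponential moment of the number of molecules in a ball of
radius $r_c$ is bounded, uniformly in $L$ and in the position of the
ball.

(ii) For boxes of sides $L$ and $L'$, with $L\le L'\le2L$, the
equilibrium distributions of the molecules in the region $r<L/4$ differ
by $O(L^{-\infty})$ in total variation.

(iii) For every $A$ there are an integer $l_0$ and a compact set
${\cal E}$, made of rational numbers $q\ge1/2$, such that for $t\ge1$
\begin{equation}
\xi_\infty(t)=\xi+\sum_{q\in{\cal E}}\sum_{l=0}^{l_0}
c_{ql}\,t^{-q}(\ln t)^l+O(t^{-A}),\qquad\sum|c_{ql}|<\infty .
\label{gen}
\end{equation}

The first two are static, and are expected of a one phase fluid away
from its critical point. They imply the existence of $\xi_\infty(t)$, as
shown below. The third concerns only the infinite system. It allows the
half integers, the exponents $1-2^{-k}$ with their limit, the sums of
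these, and logarithms. We do not prove these assumptions for a
Lennard-Jones liquid. The second result is that {\it under (i), (ii) and
(iii),}
\begin{equation}
\xi^{(2)}-\xi=O(L^{-\infty}).
\label{main2}
\end{equation}

The first step is to derive from (i) and (ii) that
\begin{equation}
\xi_L(t)-\xi_\infty(t)=O(L^{-\infty})\qquad
\mbox{uniformly for }0\le t\le L^{1/3}.
\label{loc2}
\end{equation}
We adapt the iteration used to construct the dynamics of infinite
systems \cite{lan}. For an integer $M\ge1$, let $\Phi$ be the sum of
$|{\bf v}_i|^{2M}$ over the molecules and of $r_{ij}^{-2M}$, smoothly cut
off between $r_c/2$ and $r_c$, over the pairs, those containing the
fixed particle included. Both $\Phi$ and $|\dot\Phi|$ are bounded by
\[
C_M\sum_i(1+|{\bf v}_i|)^{2M}
\Big(1+\sum_{j:\,r_{ij}<r_c}r_{ij}^{-2M-14}\Big).
\]
In the grand canonical ensemble, the mean of a sum over $i$ is the
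activity times the integral over an inserted molecule, weighted by its
Boltzmann factor. The factor of the pair $(i,j)$ absorbs the power of
$r_{ij}$. The other factors are at most exponential in the number of
neighbors, and are controlled by (i). So $\langle\Phi\rangle$ and
$\langle|\dot\Phi|\rangle$ are at most $C_ML^3$. The same argument
bounds each moment of ${\bf F}$ uniformly in $L$. By stationarity, the
maximum of $\Phi$ for $t\le t_m$ has a mean at most $C_ML^4$. Take
$\delta=1/100$. By the Markov inequality, this maximum exceeds
$L^{2M\delta}$ with a probability at most $C_ML^{4-2M\delta}$. As $M$ is
arbitrary, all speeds stay below $L^\delta$ and all distances above
$L^{-\delta}$, except with probability $O(L^{-\infty})$.

By (ii), the initial states of two boxes of sides $L$ and
$L'\in[L,2L]$ can be coupled so that they coincide for $r<L/4$, except
with probability $O(L^{-\infty})$. Discard these exceptional events, and
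let $\Lambda=r_c+2L^\delta t_m$. Call group $k$ the molecules initially
in $r<L/4-k\Lambda$, and $d_k(t)$ the largest distance between the two
positions of a molecule of this group. Then $d_0\le\Lambda$. In either
box, a molecule of group $k+1$ interacts only with the fixed particle
and with molecules of group $k$. It has at most $CL^{3\delta}$ neighbors
at a time, and each force has a Lipschitz constant at most
$CL^{14\delta}$. The equations of motion give
\begin{equation}
d_{k+1}(t)\le CL^{17\delta}\int_0^t(t-t')\,d_k(t')\,dt',\qquad
d_k(t)\le\Lambda\,\frac{(CL^{17\delta}t_m^2)^k}{(2k)!}.
\end{equation}
Take $k=\lfloor L/8\Lambda\rfloor$, which is of order $L^{2/3-\delta}$.
The ratio $L^{17\delta}t_m^2/k^2$ is of order $L^{19\delta-2/3}$ and
tends to zero, so $d_k\le\Lambda e^{-k}$ for large $L$. All the
molecules which act on the particle belong to this group. The two forces
${\bf F}(t)$ therefore differ by $O(L^{-\infty})$. The discarded events
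contribute $O(L^{-\infty})$ to the correlation functions, by the
H\"older inequality. Thus $\xi_L(t)-\xi_{L'}(t)=O(L^{-\infty})$. Summing
over the sides $L$, $2L$, $4L,\dots$ proves the existence of
$\xi_\infty(t)$ and Eq.~(\ref{loc2}).

The second step is the extrapolation. Equation (\ref{est2}) turns
$t^{-q}$ into $t_m^{-q}\,\Pi(2^q)$, and the terms with logarithms into
derivatives of this function with respect to $q$. The multiplicities in
$\Pi$ follow the idea of the Evans potential \cite{eva}, which is
infinite on a given set of zero capacity. Fix $A$ and the corresponding
set ${\cal E}$. For complex $q$ within distance $1$ of ${\cal E}$, all
the linear factors of $\Pi(2^q)$ are bounded by one constant $C_0\ge1$.
Let $\epsilon=2^{-A/\vartheta}/C_0$. Around each $q_i$ in ${\cal E}$
choose an open disc, of radius below $1/2$, where the $i$-th linear
factor is smaller in modulus than $\epsilon^{2^{i+1}}$. For $J\ge2^i$
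its multiplicity is at least $J/2^{i+1}$, so that in this disc
\begin{equation}
|t_m^{-q}\,\Pi(2^q)|\le(C_0\epsilon)^J\le C\,t_m^{-A}.
\end{equation}
Finitely many discs cover ${\cal E}$. For large $J$ the bound then holds
in a fixed neighborhood of ${\cal E}$, and the Cauchy formula extends it
to the first $l_0$ derivatives on ${\cal E}$. The double sum of
Eq.~(\ref{gen}) thus contributes $O(t_m^{-A})$. Since
$2^{-J}t_m\ge\sqrt{t_m}$, the remainder contributes
$O(t_m^{3\vartheta-A/2})$. By Eq.~(\ref{loc2}), replacing $\xi_\infty$
by $\xi_L$ adds $t_m^{3\vartheta}O(L^{-\infty})$. As $A$ is arbitrary,
Eq.~(\ref{main2}) is proved.

These results can be compared with the earlier determinations of $\xi$.
For the smaller particle of \cite{oul}, $R\simeq2.5$ and $L\simeq34$
molecular diameters at $N=32000$. The second term of Eq.~(\ref{has}) is
then $0.21$, or $0.14$ for a slip sphere, so a flat plateau does not
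mean that the thermodynamic limit is reached. To bring the systematic
error down to $\varepsilon$, the plateau method needs $N$ of order
$\varepsilon^{-3}$. The corrections of \cite{dun,yeh,sca,bus}, when they
treat the particle as a point, leave in general a term in $(R/L)^3$ and
need $N$ of order $\varepsilon^{-1}$. Equation (\ref{main1}) requires
only $N$ of order $\ln^9(1/\varepsilon)$, and Eq.~(\ref{main2}) a number
growing more slowly than any power of $1/\varepsilon$.

The gain is not lost in the statistics. Measure the effort by the number
of molecules times the total simulated time, leaving aside the time step
error. With at least $\varepsilon^{-2}$ samples, the two earlier methods
cost at least of order $\varepsilon^{-5}$ and $\varepsilon^{-3}$. By
Eqs.~(\ref{stat}) and (\ref{main2}), $\xi^{(2)}$ costs
$\varepsilon^{-2-o(1)}$, which is the exponent of a simple average. This
stays true if the preparation of each initial state costs a fixed power
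of $N$.

Some ingredients of the method have a long history. Alder and Wainwright
already restricted their data to times before the replicas interfere
\cite{ald}. Asta {\it et al.} \cite{ast} extrapolated a lattice
Boltzmann response with one term in $t^{-1/2}$, which corresponds to the
order $n=1$. Equations (\ref{est1}) and (\ref{est2}) belong to the
family of Richardson extrapolations \cite{sid}, and weights larger than
one are used to reduce the bias of variance estimates for time series
\cite{vat}. An extrapolation of fixed order, however, leaves a power of
$N$. What is added here is an order which grows with $L$ while the noise
remains controlled, and the proof that the finite size error then falls
below every power.

The bounds are asymptotic and their constants have not been evaluated,
so they do not give the accuracy at the sizes simulated in \cite{oul}.
An indication on the low orders comes from a slip sphere in an unbounded
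incompressible fluid, for which
$\xi_\infty(t)=\xi\,[1+2e^{x^2}{\rm erfc}\,x]$ with
$x^2=9\eta t/\rho R^2$ \cite{yan}. At $t_m=2\rho R^2/\eta$ this
expression exceeds $\xi$ by $26\%$, while Eq.~(\ref{est1}) is in error
by less than $4\%$ for $n=1$ and less than $3\%$ for $n=2$. We also
point out that the grand canonical sampling matters for
Eq.~(\ref{main2}). With a fixed number of molecules or a fixed energy,
the usual ensemble corrections of order $1/N$ are to be expected.

In conclusion, the friction coefficient of a Brownian particle in the
infinite solvent can be obtained from the force autocorrelation function
of one periodic system, with no plateau, no hydrodynamic correction and
no error of the order of a power of $N$. In linearized hydrodynamics
this holds for any shape and slip, with a stretched exponential error
and a bounded weight. For Newtonian dynamics it holds under the
assumptions (i) to (iii), of which only the last concerns the time
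evolution. The size at which these estimates become more accurate than
the corrected plateau, for a given liquid, remains to be determined by
simulation.

\end{document}
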